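\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}\def\DD{\mathbb{D}}\def\EE{\mathbb{E}}\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}\def\LL{\mathbb{L}}\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\cF{\mathcal{F}}\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}\def\cW{\mathcal{W}}
\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}
\def\vep{\varepsilon}
\def\sh{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Br}{Br}

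\title[Two boundary Hecke algebras and the transfer matrix]
{Irreducible representations of two boundary Hecke algebras and the spectrum of the transfer matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each finite dimensional module of the two boundary Hecke algebra $H_k$ is the state space of an integrable chain with two boundaries. The joint eigenvalues of its transfer matrices are algebraic functions of the inhomogeneities, and we call their orbits under analytic continuation and the Weyl group \emph{branches}. For generic boundary couplings and all Hecke parameters with $t\ne1$, we prove that the spectrum gives an isomorphism from the rational Grothendieck group of $H_k$ to the vector space with basis the branches. Thus the spectrum determines the composition factors of every module, and each central character has as many irreducible representations as branches. When $\pm1$ is not an eigenvalue of a Murphy element, the isomorphism is integral and unitriangular, and it gives a canonical bijection. The results include roots of unity and non-calibrated modules. Through the two boundary Temperley-Lieb algebra they apply to the open XXZ chain.
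\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The two boundary Temperley-Lieb algebra $TL_k$ acts on the XXZ spin chain with general integrable boundary terms \cite{GN}. It is a quotient of the two boundary Hecke algebra $H_k$, the affine Hecke algebra of type C with parameters $t,t_0,t_k$. Daugherty and Ram \cite{DR1,DR2} classified the irreducible calibrated representations of both algebras, under some restrictions on the parameters. Their motivation was the expectation that representation theory governs the spectrum of the chain. On a calibrated module one can diagonalize the Murphy elements, but these are only a limit of the transfer matrices. This paper turns the expectation into a theorem about the transfer matrices themselves, valid for all modules.

A module $M$ of $H_k$ carries commuting operators $S_1,\ldots,S_k$. They depend rationally on inhomogeneities $z_1,\ldots,z_k$ and on two boundary couplings $\nu_0,\nu_k$, which we take to be generic. They are Cherednik's transport operators \cite{Ch} with trivial shift, and on the XXZ chain they are special values of Sklyanin's transfer matrix \cite{Sk,SV}. Their joint eigenvalues fall into branches, and counting multiplicities gives a map
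$$
\cyc\colon\ \{\hbox{Grothendieck group of $H_k$}\}\ \longrightarrow\ \{\hbox{free abelian group on the branches}\}.
$$
Our main result, Theorem \ref{main}, is that $\cyc$ is an isomorphism over $\QQ$ whenever $t\ne1$. No other condition is placed on $t,t_0,t_k$. The branches are also the components of the level sets of the classical van Diejen system, so the theorem counts the irreducible $H_k$-modules by the components of an explicit variety. Earlier geometric descriptions of these modules use the exotic nilpotent cone \cite{Kat} or quivers with involution \cite{EK,VV}, and the latter approach is applied to $TL_k$ in \cite{BDDMP}. They exclude certain parameters or central characters, and they do not involve the chain.

The closest precedent for the map $\cyc$ is the work of Bonnaf\'e and Rouquier \cite{BR}, who use the spectrum of Gaudin operators to attach cellular characters to a finite reflection group. There the analogue of $\cyc$ is in general not an isomorphism. The unitriangularity in Theorem \ref{bijection} resembles the relation between dual canonical bases and Mirkovi\'c-Vilonen cycles studied in \cite{LL}.

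Section 2 collects the facts about $H_k$ that we need. The main one is a theorem of Ciubotaru and He \cite{CH} on restriction to parahoric subalgebras. In Section 3 we construct the operators $S_j$ inside the double affine Hecke algebra of Sahi \cite{Sa} and define branches.

In Section 4 we prove that $\cyc$ is injective (Theorem \ref{injective}). The eigenvalues of the Murphy elements are not enough for this. We recover the missing information from the zeros of the eigenvalues of the $S_j$, by absorbing the sites of the chain into the right boundary one at a time.

Sections 5 and 6 prepare the proof of surjectivity. The double affine Hecke algebra contains a second two boundary Hecke algebra $H'_k$, whose boundary parameters are the couplings. Theorem \ref{generic} shows that the relevant modules of this second algebra all come from type A, even when $t$ is a root of unity. Proposition \ref{resolution} expresses each branch by modules of the algebras $H_a\otimes H'_{k-a}$. That proposition is modelled on Moody's induction theorem \cite{Mo}. Its proof combines coefficient systems as in \cite{SS} with the cellular resolutions that underlie the coherent-constructible correspondence \cite{FLTZ}.

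Section 7 proves the main theorem and constructs the canonical bijection. It also shows that each calibrated module of \cite{DR1,DR2} carries exactly one branch, and that the characteristic polynomial of the Hamiltonian factors according to branches. Two limitations should be noted. When $\pm1$ is an eigenvalue of a Murphy element we obtain the rational isomorphism and the count, but no preferred bijection. We also do not compute the multiplicities of branches in irreducible modules, and an example shows that an irreducible module can carry more than one branch.

\section{The two boundary Hecke algebra $H_k$}

In this section we fix notation, following \cite[\S2]{DR2}, and record two ways of detecting a virtual module: by its weights and by its restrictions to finite dimensional subalgebras. For an algebra $B$, let $G(B)$ be the Grothendieck group of finite dimensional $B$-modules, and put $G(B)_\QQ=G(B)\otimes\QQ$.

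\subsection{Generators and Murphy elements}

Fix $t^{\frac12},t_0^{\frac12},t_k^{\frac12}\in\CC^\times$ and assume throughout that $t\ne1$. Put $t_i=t$ for $0<i<k$, and
$$\kappa=t^{\frac12}-t^{-\frac12},\qquad \kappa_i=t_i^{\frac12}-t_i^{-\frac12}.$$
The algebra $H_k$ has generators $T_0,\ldots,T_k$, which satisfy the braid relations of affine type $C_k$ and $T_i-T_i^{-1}=\kappa_i$. We write $H_k=H_k(\kappa_0,\kappa_k)$ when we want to display the boundary constants. The \emph{Murphy elements} are
\begin{equation}\label{Murphy}
W_j=T_j^{-1}\cdots T_{k-1}^{-1}\,T_kT_{k-1}\cdots T_1T_0T_1\cdots T_{j-1},\qquad 1\le j\le k.
\end{equation}
By \cite[Theorem 2.2]{DR1}, $H_k$ is also generated by the finite Hecke algebra $\langle T_0,\ldots,T_{k-1}\rangle$ and commuting invertible elements $W_j$, with relations
\begin{equation}\label{Bernstein}
T_iW_iT_i=W_{i+1}\ \ (0<i<k),\qquad
T_0^{-1}W_1-W_1^{-1}T_0=\kappa_k,\qquad
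T_iW_j=W_jT_i\ \ (i<k,\ j\ne i,i+1).
\end{equation}
Let $\cW_0$ be the group of signed permutations. The elements $W^\mu T_v$, for $\mu\in\ZZ^k$ and $v\in\cW_0$, are a basis of $H_k$, and $\CC[W_1^{\pm1},\ldots,W_k^{\pm1}]^{\cW_0}$ is central. A \emph{central character} is a $\cW_0$-orbit $\chi\subseteq(\CC^\times)^k$. Let $\mathfrak m_\chi$ be the corresponding maximal ideal of this central subalgebra, and let $\Irr(\chi)$ be the finite set of irreducible modules killed by $\mathfrak m_\chi$.

Let $A_k$ be the subalgebra generated by $T_1,\ldots,T_{k-1}$ and the $W_j^{\pm1}$. It is the affine Hecke algebra of type A. For $0\le m<k$, omitting $T_m$ from the generators in \eqref{Bernstein} gives the \emph{maximal Levi subalgebra} $H_m\otimes A_{k-m}$, where $H_m=H_m(\kappa_0,\kappa_k)$ and $H_0=\CC$.

\subsection{Characters and highest words}

A \emph{weight} of a module $M$ is a joint eigenvalue of $W_1,\ldots,W_k$. We write it as a word $\gamma=\gamma_1\cdots\gamma_k$ with \emph{letters} $\gamma_j$. The character $\ch M$ is the formal sum of the weights, counted with the dimensions of the generalized weight spaces. Let $\sh$ be the shuffle product of words, and put
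$$\overline\gamma=\gamma_k^{-1}\cdots\gamma_1^{-1},\qquad
\Phi(\gamma)=\sum_{\gamma=\gamma'\gamma''}\overline{\gamma'}\sh\gamma'',
\qquad\hbox{so that}\qquad \Phi(\overline\gamma)=\Phi(\gamma).$$
The weights of an induced module are the translates of the inducing weights by minimal length coset representatives. Hence
\begin{equation}\label{shuffle}
\ch\Ind_{A_m\otimes A_n}^{A_{m+n}}(\pi\boxtimes\rho)=\ch\pi\sh\ch\rho,
\qquad
\ch\Ind_{H_m\otimes A_n}^{H_{m+n}}(V\boxtimes\pi)=\ch V\sh\Phi(\ch\pi).
\end{equation}

Given a finite set of letters, fix a sequence $y_1,y_2,\ldots$ in which each of them occurs infinitely often. From the right end of a word $\gamma$ remove as many letters $y_1$ as possible, say $m_1$, then as many letters $y_2$ as possible, say $m_2$, and so on. Order words lexicographically by $(m_1,m_2,\ldots)$, and put $\gamma!=m_1!\,m_2!\cdots$. The following argument is standard (see \cite{GV,EK}).

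\begin{prop}\label{highest}
\begin{enumerate}[(a)]
\item The coefficient of $\gamma$ in the character of an $A_k$-module is divisible by $\gamma!$.
\item Let $L$ be an irreducible $A_k$-module, or an irreducible $H_k$-module with no letter equal to $\pm1$. Then the highest word $g(L)$ of $\ch L$ has coefficient $g(L)!$, and it determines $L$.
\end{enumerate}
In particular, $\ch$ is injective on $G(A_k)$.
\end{prop}

\begin{proof}
Since $t\ne1$, there is a unique irreducible $A_m$-module $L(y^m)$ whose only letter is $y$, and it has dimension $m!$ \cite{GV}. The generalized $\gamma$-weight space is a module for the tensor product of the $A_{m_j}$, which gives (a).

We prove (b) for $H_k$; the proof for $A_k$ is the same. After discarding initial terms of the sequence, we may assume that $y=y_1$ ends some weight of $L$. Let $m$ be maximal such that a weight ends in $y^m$. The sum $\Delta$ of the generalized weight spaces ending in $y^m$ is an $H_{k-m}\otimes A_m$-module. Choose an irreducible submodule $L'\boxtimes L(y^m)$ of $\Delta$, and let $I$ be the $H_k$-module induced from it. No weight of $L'$ ends in $y$, and $y\ne y^{-1}$. So by \eqref{shuffle}, the part of $I$ with weights ending in $y^m$ is exactly $L'\boxtimes L(y^m)$. Hence $L$ is the unique irreducible quotient of $I$, and $\Delta=L'\boxtimes L(y^m)$. Now apply induction to $L'$ and the sequence $y_2,y_3,\ldots$.
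\end{proof}

\subsection{The parahoric subalgebras $P_a$}

For $0\le a\le k$, let $P_a$ be the finite dimensional subalgebra generated by the $T_i$ with $i\ne a$. Define
$$Y_1=T_0,\quad Y_{j+1}=T_jY_jT_j,\qquad\hbox{and}\qquad X_k=T_k,\quad X_j=T_jX_{j+1}T_j,$$
so that $W_k=T_kY_k$. The $Y_j$ commute with each other, as do the $X_j$, and both $Y_j$ and $X_j$ commute with $T_i$ for $i\ne j-1,j$. These elements present $P_a$ as a quotient of $A_a\otimes A_{k-a}$. By Proposition \ref{highest},
\begin{equation}\label{JM}
\hbox{a class in $G(P_a)$ is determined by the joint spectrum of $Y_1,\ldots,Y_a,X_{a+1},\ldots,X_k$.}
\end{equation}
Joint spectra are always counted with algebraic multiplicity, and extended additively to virtual modules.

\begin{thm}\label{CH} \cite{CH}
Let $v\in G(H_k)_\QQ$ restrict to zero on each of $P_0,\ldots,P_k$.
\begin{enumerate}[(a)]
\item The class $v$ is a rational combination of modules induced from maximal Levi subalgebras.
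\item If $v$ also restricts to zero on each maximal Levi subalgebra, then $v=0$.
\end{enumerate}
\end{thm}

We explain how to read this from \cite{CH}, where the parameters are arbitrary nonzero complex numbers. The rigid cocenter is spanned by elements $T_w$, where $w$ has finite order and minimal length in its conjugacy class. By \cite{HN}, each such $T_w$ can be chosen in some $P_a$. Theorem 1.1(3) of \cite{CH} says that traces of these elements give all linear forms on the rigid quotient of $G(H_k)\otimes\CC$. That quotient is taken by a span of differences of properly induced modules, which gives (a). For (b), use the operator $A$ of \cite[\S4]{CH}. It kills properly induced classes, and it is a product of operators $i_Jr_J-n_J$. Here $i_J$ and $r_J$ are induction and restriction for a proper Levi subalgebra, and $n_J$ is a positive integer. So $Av$ is both zero and a nonzero multiple of $v$.

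\section{The transfer operators $S_j$ and their branches}

In this section we define the commuting operators of the chain and the map $\cyc$. Let $\nu_0,\nu_k$ be indeterminates, let $\FF$ be an algebraic closure of $\CC(\nu_0,\nu_k)$, and put
$$\LL=\FF[z_1^{\pm1},\ldots,z_k^{\pm1}],\qquad \KK=\FF(z_1,\ldots,z_k).$$
Since $\FF$ is isomorphic to $\CC$ as a field, Section 2 also applies over $\FF$. We extend scalars from $\CC$ to $\FF$ without changing notation. This does not change $\Irr(\chi)$.

\subsection{The operators $S_j$}

Define
$$b_i(x)=\frac{\kappa x}{x-1}\ \ (0<i<k),\qquad
b_i(x)=\frac{\kappa_ix^2+\nu_ix}{x^2-1}\ \ (i=0,k),\qquad
R_i(x)=\frac{T_i-b_i(x)}{t_i^{\frac12}-b_i(x)}.$$
Then $b_i(0)=0$ and $b_i(\infty)=\kappa_i$, so that
\begin{equation}\label{Rvalues}
R_i(0)=t_i^{-\frac12}T_i,\qquad R_i(1)=1,\qquad R_i(\infty)=t_i^{\frac12}T_i^{-1}.
\end{equation}
The \emph{transfer operators} are the elements of $\KK\otimes H_k$ given by
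\begin{equation}\label{Sdef}
\begin{split}
S_j={}&R_j\big(\tfrac{z_{j+1}}{z_j}\big)\cdots R_{k-1}\big(\tfrac{z_k}{z_j}\big)\,
R_k\big(\tfrac1{z_j}\big)\,
R_{k-1}\big(\tfrac1{z_jz_k}\big)\cdots R_j\big(\tfrac1{z_jz_{j+1}}\big)\\
&\cdot R_{j-1}\big(\tfrac1{z_jz_{j-1}}\big)\cdots R_1\big(\tfrac1{z_jz_1}\big)\,
R_0\big(\tfrac1{z_j}\big)\,
R_1\big(\tfrac{z_1}{z_j}\big)\cdots R_{j-1}\big(\tfrac{z_{j-1}}{z_j}\big).
\end{split}
\end{equation}

\subsection{The algebras $\DD$ and $\EE$}

Let $\vep_1,\ldots,\vep_k$ be the standard basis of $\RR^k$, and put
$$\alpha_0=\vep_1,\qquad \alpha_i=\vep_{i+1}-\vep_i\ \ (0<i<k),\qquad \alpha_k=-\vep_k.$$
Let $\cW=\langle s_0,\ldots,s_k\rangle$ be the affine Weyl group. It acts on $\RR^k$ and on $\KK$ through $\cW_0$, with $s_i$ acting as the linear reflection in $\alpha_i$. The translations
$p_j=s_j\cdots s_{k-1}s_ks_{k-1}\cdots s_1s_0s_1\cdots s_{j-1}$ act trivially. Put
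$$\EE=\KK\rtimes\cW=\KK[p_1^{\pm1},\ldots,p_k^{\pm1}]\rtimes\cW_0.$$
Noumi's operators (see \cite{Sa})
\begin{equation}\label{Noumi}
T_i=b_i(z^{\alpha_i})+\big(t_i^{\frac12}-b_i(z^{\alpha_i})\big)s_i\ \in\ \EE
\end{equation}
satisfy the relations of $H_k$, together with
\begin{equation}\label{cross}
T_if=(s_if)\,T_i+b_i(z^{\alpha_i})(f-s_if),\qquad\hbox{for $f\in\LL$.}
\end{equation}
By triangularity, the $T_w$ for $w\in\cW$ are a $\KK$-basis of $\EE$. The subalgebra $\DD=\bigoplus_w\LL\,T_w$ is the double affine Hecke algebra of type $(C_k^\vee,C_k)$ with trivial shift, and $\EE=\KK\otimes_\LL\DD$.

For an $H_k$-module $M$ we have $\DD\otimes_{H_k}M=\LL\otimes M$ and $\EE\otimes_{H_k}M=\KK\otimes M$. By \eqref{Noumi}, $s_i$ acts on $\KK\otimes M$ by $f\otimes m\mapsto (s_if)R_i(z^{\alpha_i})m$. Multiplying these out shows that $p_j$ acts as $S_j$. In particular the $S_j$ commute.

\subsection{Branches}\label{branches}

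Let $N$ be an $\EE$-module of finite dimension over $\KK$. Let $\cyc(N)$ be the joint spectrum of $p_1,\ldots,p_k$ on $N$, written as a formal sum of points of $(\overline\KK^\times)^k$. For a finite dimensional $H_k$-module $M$, put $\cyc(M)=\cyc(\KK\otimes M)$. This is the joint spectrum of $S_1,\ldots,S_k$ on $M$.

A Galois orbit of points is the same as a maximal ideal of $\KK[p_1^{\pm1},\ldots,p_k^{\pm1}]$, and $\cW_0$ permutes these ideals. Since $\cW_0$ acts faithfully on $\KK$, Galois descent shows that $\EE$ is a matrix algebra over its center
$$Z(\EE)=\KK[p_1^{\pm1},\ldots,p_k^{\pm1}]^{\cW_0}.$$
So the simple $\EE$-modules $N_\Lambda$ correspond to the $\cW_0$-orbits $\Lambda$ of Galois orbits, and $\cyc(N_\Lambda)$ is the sum of the points of $\Lambda$, each taken once. We denote this sum by $\Lambda$ too. It also follows that every composition factor of an $\EE$-module of finite length embeds in that module.

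A \emph{branch} is an orbit $\Lambda$ which occurs in $\cyc(M)$ for some finite dimensional $H_k$-module $M$. Let $\Br(\chi)$ be the set of branches which occur for some $M\in\Irr(\chi)$.

\subsection{The character of a branch}

We use the following principle repeatedly. If commuting matrices have entries in a valuation ring of an algebraically closed field, then their joint eigenvalues lie in that ring and reduce to the joint eigenvalues of the reduced matrices. Each iterated limit below is a reduction of this kind. So the joint spectrum before a limit determines, additively, the joint spectrum after it.

In the limit $1\ll z_1\ll\cdots\ll z_k$, equations \eqref{Murphy}, \eqref{Rvalues} and \eqref{Sdef} give
$$t^{j-1}t_0^{\frac12}t_k^{\frac12}\,S_j\longrightarrow W_j.$$
Fix a valuation of $\overline\KK$ for this limit. After the same rescaling, each point of a branch $\Lambda$ reduces to a word. Let $\ch\Lambda$ be the sum of these words. It has nonnegative integer coefficients, and
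\begin{equation}\label{chcyc}
\ch(\cyc(M))=\ch M.
\end{equation}
In particular the sets $\Br(\chi)$ are disjoint.

\section{Recovering composition factors from the spectrum}

In this section we show that $\cyc$ is injective. This does not follow from \eqref{chcyc}. For example, if $k=1$ and $t_0=t_k=1$, then the two modules given by $T_0=T_1=\pm1$ have the same character.

\begin{thm}\label{injective}
If $v\in G(H_k)$ and $\cyc(v)=0$, then $v=0$.
\end{thm}

\begin{proof}
The proof is by induction on $k$, the case $k=0$ being trivial. We verify the hypotheses of Theorem \ref{CH}(b).

\smallskip
\noindent\emph{Step 1: The restrictions to Levi subalgebras vanish.}
Let $z_k\to\infty$. Then $S_k$ tends to a nonzero multiple of $W_k$. For $j<k$, the three factors of $S_j$ centered at $R_k$ tend to $T_{k-1}^{-1}R_k(1/z_j)T_{k-1}$. The element $T_{k-1}^{-1}T_kT_{k-1}$ is the right boundary generator of $H_{k-1}$, so $S_j$ tends to the $j$th transfer operator of $H_{k-1}$. By induction, $v$ restricts to zero on $H_{k-1}\otimes A_1$. Since $\ch$ is injective on $G(A_{k-m})$, it follows that $v$ restricts to zero on every $H_m\otimes A_{k-m}$ with $m<k$.

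\smallskip
\noindent\emph{Step 2: A scaling limit.}
Let $\eta_1,\ldots,\eta_k$ be indeterminates and put $r_i(j,l)=T_i-\kappa\eta_j/(\eta_j-\eta_l)$. For $j\le m\le k$ define
$$Q_j^{(m)}=r_j(j,j+1)\cdots r_{m-1}(j,m)\,(X_m+\eta_j)\,T_{m-1}\cdots T_1T_0\,r_1(j,1)\cdots r_{j-1}(j,j-1).$$
These elements commute with $X_{m+1},\ldots,X_k$. We claim that, for $0\le m\le k$,
\begin{equation}\label{claim}
\hbox{$Q_1^{(m)},\ldots,Q_m^{(m)},X_{m+1},\ldots,X_k$ commute on every module, and their joint spectrum on $v$ is $0$.}
\end{equation}
Set $z_j=\nu_k/\eta_j$ and let $\nu_k\to\infty$. Then $b_k(1/z_j)\to-\eta_j$, while $b_0(1/z_j)$ and $b_i(1/z_jz_l)$ tend to $0$. So $S_j$ tends to a nonzero scalar multiple of $Q_j^{(k)}$. This proves \eqref{claim} for $m=k$.

\smallskip
\noindent\emph{Step 3: Passing from $m$ to $m-1$.}
Let $M$ be a finite dimensional module and let $\theta\in\CC^\times$. Let $M_\theta$ be the generalized $\theta$-eigenspace of $X_m$. Let $\Omega$ be an algebraic closure of $\CC(\eta_1,\ldots,\eta_{m-1})$, and put $O=\Omega[[\eta_m+\theta]]$. All the operators in \eqref{claim} act on $O\otimes M$. The factors of $Q_m^{(m)}$ to the right of $X_m+\eta_m$ are invertible there, because $\kappa\theta/(\theta+\eta_l)$ is not an eigenvalue of $T_l$. Hence
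$$\operatorname{coker}Q_m^{(m)}=(O\otimes M)/(X_m+\eta_m)(O\otimes M)\cong\Omega\otimes M_\theta.$$
For $j<m$, the operator $Q_j^{(m)}$ commutes with $Q_m^{(m)}$ and so acts on this cokernel. Modulo $(X_m+\eta_m)\operatorname{End}(O\otimes M)$ we have $(X_m+\eta_j)/(\eta_j-\eta_m)\equiv1$, and therefore
$$r_{m-1}(j,m)\,(X_m+\eta_j)\,T_{m-1}
\equiv T_{m-1}X_mT_{m-1}+\eta_j(T_{m-1}^2-\kappa T_{m-1})=X_{m-1}+\eta_j.$$
The other factors of $Q_j^{(m)}$ commute with $X_m$. So $Q_j^{(m)}$ acts on the cokernel as $Q_j^{(m-1)}$. In particular the $Q_j^{(m-1)}$ commute on $M$.

By Hensel's lemma, $O\otimes M=\bigoplus_qE_q$, where $q$ runs over the residual joint eigenvalues of the operators in \eqref{claim} other than $Q_m^{(m)}$. The multiplicity of $q$ in the cokernel is the order of vanishing of $\det(Q_m^{(m)}|E_q)$. This is the sum of the orders of the $Q_m^{(m)}$-coordinates of those joint eigenvalues whose other coordinates reduce to $q$. As $\theta$ varies, this expresses the joint spectrum at level $m-1$ additively in terms of the joint spectrum at level $m$. This proves \eqref{claim}.

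\smallskip
\noindent\emph{Step 4: The restrictions to parahoric subalgebras vanish.}
In the limit $\eta_1\gg\cdots\gg\eta_a\gg1$,
$$\eta_j^{-1}Q_j^{(a)}\longrightarrow T_j^{-1}\cdots T_{a-1}^{-1}\,T_{a-1}\cdots T_1T_0T_1\cdots T_{j-1}=Y_j.$$
By \eqref{claim} and \eqref{JM}, $v$ restricts to zero on $P_a$. Theorem \ref{CH}(b) now gives $v=0$.
\end{proof}

\section{The algebra $H'_b$ with generic boundary parameters}

In this section we study the $\FF$-algebra $H'_b=H_b(\nu_0,\nu_k)$. We use the notation of Section 2 for its elements and subalgebras. Call a module, or a virtual module, \emph{constant} if the letters of all its constituents lie in $\CC^\times$.

\subsection{The Hopf algebra $\cS$}

Choose $u_0,u_k\in\FF$ with $u_i-u_i^{-1}=\nu_i$. Let $F_n$ be the finite Hecke algebra of the symmetric group on $n$ letters. Induction and restriction make $\cS=\bigoplus_nG(F_n)_\QQ$ a commutative connected graded Hopf algebra. We write its coproduct as $\pi\mapsto\sum\pi'\otimes\pi''$ and its augmentation ideal as $\cS_+$. Let
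$$\partial_n\colon\cS\longrightarrow\cS\otimes(\cS_+/\cS_+^2)_n$$
be the map induced by the coproduct. By the Milnor-Moore theorem, the graded dual of $\cS$ is generated by primitive elements. Hence
\begin{equation}\label{kernel}
\textstyle\bigcap_{n\ge1}\ker\partial_n=\cS_0.
\end{equation}

Let $B_a=\langle T_0,\ldots,T_{a-1}\rangle$, regarded as a quotient of $A_a$ by means of $Y_1,\ldots,Y_a$. Since $-u_0^2\notin t^\ZZ$, the irreducible $B_a$-modules are indexed by pairs $(\pi,\rho)$ of irreducible modules of $F_n$ and $F_{a-n}$, for $0\le n\le a$ \cite{DJ}. To obtain the module for $(\pi,\rho)$, inflate $\pi$ to $A_n$ with first Murphy element $u_0$, inflate $\rho$ to $A_{a-n}$ with first Murphy element $-u_0^{-1}$, and induce to $A_a$. Thus
\begin{equation}\label{DJ}
\textstyle\bigoplus_aG(B_a)_\QQ=\cS\otimes\cS.
\end{equation}
The eigenvalues of the $Y_j$ lie in $u_0t^\ZZ\cup-u_0^{-1}t^\ZZ$. Likewise those of the $X_j$ lie in $u_kt^\ZZ\cup-u_k^{-1}t^\ZZ$.

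\subsection{Constant modules come from type A}

\begin{thm}\label{generic}
Every constant class in $G(H'_b)_\QQ$ equals $\Ind_{A_b}^{H'_b}\pi$ for some constant class $\pi\in G(A_b)_\QQ$.
\end{thm}

\begin{proof}
\emph{Step 1: A determinant identity.}
For $n\ge1$ and $a+n\le b$, put
$$\bY_{a,n}=Y_{a+1}\cdots Y_{a+n},\qquad \bX_{a,n}=X_{a+1}\cdots X_{a+n}.$$
Both commute with the subalgebra $C_{a,n}$ generated by the $T_i$ with $i\ne a,a+n$. We claim that on a constant module $M$ the eigenvalues of $\bX_{a,n}\bY_{a,n}$ lie in $\CC^\times$.

If $a+n<b$, let $d=T_{a+1}\cdots T_{a+n}$ and $d^*=T_{a+n}\cdots T_{a+1}$. Then $\bY_{a+1,n}=d\,\bY_{a,n}d^*$ and $\bX_{a,n}=d^*\bX_{a+1,n}d$. So $\bX_{a,n}\bY_{a,n}$ is conjugate to $\bX_{a+1,n}\bY_{a+1,n}$, and we may assume $a+n=b$. By \eqref{Murphy}, $W_j=J_j^{-1}X_jY_j$, where $J_j=T_j\cdots T_{b-1}T_{b-1}\cdots T_j$. For $j<l$, the element $Y_j$ commutes with $J_l$ and $X_l$, and $X_j$ commutes with $J_l$. Hence
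$$\bX_{a,n}\bY_{a,n}=(J_b\cdots J_{a+1})(W_{a+1}\cdots W_b).$$
The two factors commute, and the eigenvalues of the first are powers of $t$. This proves the claim.

Choose a homomorphism $\varphi\colon\FF^\times\to\QQ$ with $\varphi(\CC^\times)=0$, $\varphi(u_0)=1$ and $\varphi(u_k)=0$. For each idempotent $e\in C_{a,n}$, it kills the determinants of $\bX_{a,n}\bY_{a,n}$ and of $\bX_{a,n}$ on $eM$. So it kills the determinant of $\bY_{a,n}$ on $eM$. Let $M_r$ be the sum of the generalized eigenspaces of $\bY_{a,n}$ whose eigenvalue has $\varphi$-value $r$. We have shown that
\begin{equation}\label{weighted}
\sum_r r\,[M_r]=0\qquad\hbox{in $G(C_{a,n})$.}
\end{equation}

\smallskip
\noindent\emph{Step 2: A constant class $v$ which vanishes on $F_b$ vanishes on every $P_a$.}
For $a+c\le b$, let $P(a,c)$ be generated by the $T_i$ with $i\ne a,b-c$. Thus $P(0,0)=F_b$ and $P(a,b-a)=P_a$. We show by induction on $a+c$ that the restriction $x$ of $v$ to $P(a,c)$ is zero. We treat the case $a\ge1$. The case $c\ge1$ is the same, with the roles of $(Y,u_0)$ and $(X,u_k)$ exchanged.

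Write $P(a,c)=B_a\otimes P'$. By \eqref{DJ}, $x\in(\cS\otimes\cS)_a\otimes G(P')$. For $1\le n\le a$, consider the subalgebra $B_{a-n}\otimes F_n\otimes P'$. It lies in $P(a-n,c)$, so $x$ restricts to zero on it. It also lies in $C_{a-n,n}$, so the weighted restriction in \eqref{weighted} is zero as well. By the Mackey formula in type A, restriction from $B_a$ to $B_{a-n}\otimes F_n$ is
$$\pi\otimes\rho\longmapsto\sum_{\deg\pi''+\deg\rho''=n}(\pi'\otimes\rho')\otimes\pi''\rho'',$$
and the weight $r$ of the displayed term is $\deg\pi''-\deg\rho''$. Project the last factor to $\cS_+/\cS_+^2$. The two vanishing statements become
$$(\partial_n\otimes1+1\otimes\partial_n)x=0\qquad\hbox{and}\qquad n(\partial_n\otimes1-1\otimes\partial_n)x=0.$$
So $x$ is killed by every $\partial_n\otimes1$ and every $1\otimes\partial_n$. Since $a\ge1$, \eqref{kernel} gives $x=0$.

\smallskip
\noindent\emph{Step 3: Induction on $b$.}
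Let $\Psi(\pi)=\sum\pi'\pi''$. This is a graded algebra endomorphism of $\cS$ which is multiplication by $2$ on $\cS_+/\cS_+^2$, so it is surjective. For an $A_b$-module $\pi$, the restriction of $\Ind_{A_b}^{H'_b}\pi$ to $F_b$ has class $\Psi(\pi|_{F_b})$. Indeed, by \eqref{shuffle} and Proposition \ref{highest}, its restriction to $A_b$ has the class of $\sum_n\Ind_{A_n\otimes A_{b-n}}^{A_b}\pi$, with the action of $A_n$ twisted by $T_i\mapsto T_{n-i}$ and $W_j\mapsto W_{n+1-j}^{-1}$. This twist is inner on $F_n$. Also, every irreducible $F_b$-module extends to a constant $A_b$-module, with $W_1=1$.

Let $v$ be a constant class. By the previous paragraph, there is a constant class $\pi$ such that $v-\Ind\pi$ vanishes on $F_b$. By Step 2 and Theorem \ref{CH}(a), $v-\Ind\pi$ is a combination of modules induced from irreducible modules of the algebras $H'_m\otimes A_{b-m}$ with $m<b$. Separating central characters, we may discard the terms which are not constant. The theorem now follows from the inductive hypothesis and induction in stages.
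\end{proof}

\section{Resolving a branch}

In this section we locate the algebras $H_a\otimes H'_{k-a}$ inside $\DD$, and we express each branch in terms of their finite dimensional modules.

\subsection{The element $U$}

Define $U=Y_k^{-1}z_k\in\DD$.

\begin{prop}\label{U}
\begin{enumerate}[(a)]
\item The elements $T_0,\ldots,T_{k-1},U$ are the standard generators of a subalgebra $H^\vee\cong H_k(\kappa_0,\nu_0)$, which has basis $\{z^\mu T_v\mid\mu\in\ZZ^k,\ v\in\cW_0\}$.
\item The element $U$ commutes with $W_1,\ldots,W_{k-1}$, and $U^{-1}W_k^{-1}-W_kU=\nu_k$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{cross}, the $z_j$ satisfy the relations \eqref{Bernstein} with $\nu_0$ in place of $\kappa_k$. Both presentations of the Hecke algebra are preserved by reversing products. So there is an injective antihomomorphism $H_k(\kappa_0,\nu_0)\to\DD$ which fixes $T_0,\ldots,T_{k-1}$ and sends $W_j$ to $z_j$. It sends $T_k=W_kY_k^{-1}$ to $U$, which proves (a).

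Next, $W_kU=T_kz_k$, and \eqref{cross} gives $T_k^{-1}z_k^{-1}-z_kT_k=\nu_k$. Conjugating by $T_k$ gives the relation in (b). Since $U$ commutes with $T_1,\ldots,T_{k-2}$, it remains to show that $U$ commutes with $W_1$ when $k\ge2$. Put $h=T_2\cdots T_{k-1}$ and $\Theta=T_2^{-1}\cdots T_{k-1}^{-1}T_kT_{k-1}\cdots T_2$. Then
$$U=h^{-1}(Y_2^{-1}z_2)h,\qquad Y_2^{-1}z_2=T_1^{-1}(T_0^{-1}z_1)T_1,\qquad W_1=(T_1^{-1}\Theta T_1)T_0.$$
The element $\Theta$ commutes with $T_0^{-1}z_1$, and $T_0$ commutes with $Y_2$ and $z_2$. So $W_1$ commutes with $Y_2^{-1}z_2$. It also commutes with $h$, and hence with $U$.
\end{proof}

Put $T_i^\vee=T_i$ for $i<k$ and $T_k^\vee=U$. For $J\subsetneq\{0,\ldots,k\}$, let $H_J^\vee$ be generated by the $T_i^\vee$ with $i\in J$. We have $\DD=H^\vee\otimes\FF[W_1^{\pm1},\ldots,W_k^{\pm1}]$ as a vector space, and by Proposition \ref{U},
$$\DD_J=H_J^\vee\otimes\FF[W_1^{\pm1},\ldots,W_k^{\pm1}]$$
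is a subalgebra. If $J$ omits only $a$, then
\begin{equation}\label{maximal}
\DD_J=H_a\otimes H'_{k-a}.
\end{equation}
Here the generators of $H'_{k-a}$ in the presentation \eqref{Bernstein} are $U,T_{k-1},\ldots,T_{a+1}$ and $W_k^{-1},\ldots,W_{a+1}^{-1}$, in this order. Proposition \ref{U}(b) also shows that $U$ commutes with $W_k+W_k^{-1}$. Since $H_k$ and $U$ generate $\DD$,
\begin{equation}\label{central}
\CC[W_1^{\pm1},\ldots,W_k^{\pm1}]^{\cW_0}\quad\hbox{is central in $\DD$ and in $\EE$.}
\end{equation}

\subsection{The elements $g_w$}

Let $\cW^\vee$ be the group of affine maps $x\mapsto\mu+vx$ of $\RR^k$, with $\mu\in\ZZ^k$ and $v\in\cW_0$. Its Coxeter generators are $s_i^\vee=s_i$ for $i<k$ and $s_k^\vee\colon x_k\mapsto1-x_k$. The translates of the alcove
$$C=\{x\in\RR^k\mid 0\le x_1\le\cdots\le x_k\le\tfrac12\}$$
triangulate $\RR^k$. Let $\sigma_J$ be the open face of $C$ with stabilizer $\cW_J^\vee=\langle s_i^\vee\mid i\in J\rangle$. It has dimension $k-|J|$. For $w\colon x\mapsto\mu+vx$, put $g_w=z^{-\mu}T_v$. These elements satisfy the alcove walk relation
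\begin{equation}\label{walk}
g_{ws_i^\vee}=g_w(T_i^\vee)^{\pm1}.
\end{equation}
This is clear for $i<k$. For $i=k$, let $r\in\cW_0$ be the sign change of $x_k$. Exchanging $w$ and $ws_k^\vee$ if necessary, assume that $v\vep_k=\vep_j$. Then $v=s_j\cdots s_{k-1}v'$ with $v'\in\langle s_0,\ldots,s_{k-2}\rangle$, and
$$T_vU^{-1}=T_j\cdots T_{k-1}z_k^{-1}Y_kT_{v'}
=z_j^{-1}T_{j-1}\cdots T_1T_0T_1\cdots T_{k-1}T_{v'}=z_j^{-1}T_{vr},$$
as required.

By \eqref{walk} and triangularity, the $g_{w'}$ for $w'\in w\cW_J^\vee$ are a basis of $g_wH_J^\vee$. Therefore
\begin{equation}\label{free}
\DD=\bigoplus_{w\in\cW^\vee/\cW_J^\vee}g_w\DD_J.
\end{equation}

\subsection{The boxes $B(x)$}

Fix an irreducible $H_k$-module $L$ and an integer $n\ge0$. For $x\in\RR^k$, define a finite dimensional subspace of the $\DD$-module $\LL\otimes L$ by
$$B(x)=\operatorname{span}_\FF\{z^{-\mu}\ :\ |\mu_j-x_j|\le n+\tfrac12\ \hbox{for all $j$}\}\otimes L.$$
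Equivalently, $B(x)=H^0(\cO(D_x))\otimes L$, where $D_x$ is the divisor on $(\PP^1)^k$ given by
$$D_x=\sum_j\lfloor n+\tfrac12+x_j\rfloor\,[z_j=0]+\sum_j\lfloor n+\tfrac12-x_j\rfloor\,[z_j=\infty].$$
The divisor $D_x$ depends only on the open simplex containing $x$, and it can only increase on passing to a face.

\begin{prop}\label{boxes}
If $x\in C$, then $g_wB(x)=B(wx)$ for all $w\in\cW^\vee$, and $W_jB(x)=B(x)$ for all $j$. In particular, $B(\sigma_J)$ is stable under $\DD_J$.
\end{prop}

\begin{proof}
We first show that, for $0\le i\le k$,
\begin{equation}\label{onestep}
T_iB(x)=B(s_ix)\qquad\hbox{if $x\in[-\frac12,\frac12]^k$ and $\langle\alpha_i,x\rangle\ge0$.}
\end{equation}
By \eqref{cross},
$$T_i(f\otimes m)=s_if\otimes T_im+b_i(z^{\alpha_i})(f-s_if)\otimes m.$$
All coefficients of $D_x$ and $D_{s_ix}$ are $n$ or $n+1$. A coefficient can drop from $D_x$ to $D_{s_ix}$ only along a component on which $z^{\alpha_i}$ vanishes. The function $b_i(z^{\alpha_i})$ vanishes along those components, and it has no pole along any of the $2k$ components. So $T_iB(x)\subseteq B(s_ix)$. The same argument with $T_i^{-1}=T_i-\kappa_i$ and $b_i-\kappa_i$, which vanishes at $\infty$, gives $T_i^{-1}B(s_ix)\subseteq B(x)$.

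Now let $x\in C$. Applying \eqref{onestep} along a reduced word gives $T_vB(x)=B(vx)$ for $v\in\cW_0$. Since $z^{-\mu}B(y)=B(\mu+y)$ for all $y$, the first assertion follows.

For the second, apply the factors of \eqref{Murphy} from right to left. The entry $x_j$ moves left past smaller entries and is negated. It then moves to the right end past larger entries and is negated again. Each of these steps is an instance of \eqref{onestep}. Finally $x_j$ returns to position $j$ past larger entries. These last steps use $T_i^{-1}$, and they are instances of \eqref{onestep} read backwards.
\end{proof}

\subsection{The resolution}

\begin{prop}\label{resolution}
Every branch is an integer combination of cycles
$$\cyc\big(\EE\otimes_{H_a\otimes H'_{k-a}}(V\boxtimes V')\big),\qquad 0\le a\le k,$$
where $V$ and $V'$ are finite dimensional modules with letters in $\CC^\times$.
\end{prop}

\begin{proof}
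Let $\Lambda$ occur in $\cyc(L)$ with $L\in\Irr(\chi)$. By \S\ref{branches}, there is an $\EE$-submodule $N\subseteq\KK\otimes L$ with $\cyc(N)=\Lambda$. Put $N^0=N\cap(\LL\otimes L)$ and $N(x)=N\cap B(x)$. By Proposition \ref{boxes}, $N(\sigma_J)$ is a finite dimensional $\DD_J$-module. By \eqref{central} it is killed by $\mathfrak m_\chi$, so its letters lie in $\CC^\times$.

\smallskip
\noindent\emph{Step 1: A complex of $\DD$-modules.}
The inclusions $N(\sigma_J)\subseteq N(\sigma_{J'})$ for $J\subseteq J'$, with the simplicial signs, give a complex
\begin{equation}\label{complex}
0\to C_k\to\cdots\to C_0\to N^0\to0,\qquad
C_d=\bigoplus_{|J|=k-d}\DD\otimes_{\DD_J}N(\sigma_J).
\end{equation}
By \eqref{free} and Proposition \ref{boxes}, the maps $g_w\otimes m\mapsto g_wm\in N(w\sigma_J)$ identify $C_d$ with $\bigoplus_{\dim\sigma=d}N(\sigma)$, summed over the simplices of $\RR^k$. By \eqref{walk}, these maps do not depend on the choice of coset representatives. So they identify \eqref{complex} with the augmented simplicial chain complex of $\RR^k$ with coefficients $\sigma\mapsto N(\sigma)$, in which all face maps are inclusions.

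\smallskip
\noindent\emph{Step 2: The complex is exact for large $n$.}
For a torsion free coherent sheaf $\cF$ on $(\PP^1)^k$, let $C(\cF)$ be the chain complex with coefficients $\sigma\mapsto H^0(\cF(D_\sigma))$. Augment it, in degree $-1$, by the sections of $\cF$ over the torus. By Step 1, \eqref{complex} is $C(\cN)$, where $\cN\subseteq\cO\otimes L$ is the sheaf of sections which lie in $N$.

Let $D$ be the sum of the $2k$ boundary divisors, and take $\cF=\cO(-mD)$ with $m\le n$. The part of $C(\cF)$ belonging to the monomial $z^{-\mu}$ is the augmented chain complex of the closed cube with center $\mu$ and side $2(n-m)+1$. So $C(\cF)$ is exact.

Since $D$ is ample, a general $\cF$ fits in an exact sequence $0\to\cF'\to\cO(-mD)^{\oplus r}\to\cF\to0$. Each $\cO(D_\sigma)$ is isomorphic to $\cO(nD)$ tensored with one of $2^k$ fixed line bundles. So for large $n$, Serre vanishing gives a short exact sequence of complexes, and $H_d(C(\cF))\cong H_{d-1}(C(\cF'))$ for all $d$. The complexes are concentrated in degrees $-1,\ldots,k$. Repeating this $k+2$ times shows that $C(\cN)$ is exact for large $n$.

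\smallskip
\noindent\emph{Step 3: Localization.}
Apply the exact functor $\KK\otimes_\LL-$ to \eqref{complex}. There are finitely many simplices modulo $\ZZ^k$, so all terms become finite dimensional over $\KK$, and
$$\Lambda=\sum_J(-1)^{k-|J|}\cyc\big(\EE\otimes_{\DD_J}N(\sigma_J)\big).$$
For each $J$ choose $a\notin J$. Induce $N(\sigma_J)$ to the algebra \eqref{maximal}, which is free of finite rank over $\DD_J$, and take composition factors. By \eqref{free}, induction from there to $\EE$ is exact. This gives the stated expression.
\end{proof}

\section{Branches and irreducible representations of $H_k$ and $TL_k$}

In this section we prove the main theorems. We then apply them to calibrated modules and to the Hamiltonian. Since $TL_k$ is a quotient of $H_k$, the statements about modules include all finite dimensional $TL_k$-modules.

\subsection{The spectral isomorphism}

By \eqref{central}, the symmetric Laurent polynomials in $W_1,\ldots,W_k$ lie in $Z(\EE)$, so they are functions of $(z,p)$. These functions are the Hamiltonians of the classical trigonometric van Diejen system (see \cite{CR}). The ideal $\mathfrak m_\chi$ cuts out one of their level sets.

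\begin{thm}\label{main}
Let $t,t_0,t_k\in\CC^\times$ with $t\ne1$, and let $\chi$ be any central character.
\begin{enumerate}[(a)]
\item The map $\cyc\colon\QQ\Irr(\chi)\to\QQ\Br(\chi)$ is an isomorphism.
\item Two finite dimensional $H_k$-modules have the same composition factors, with multiplicity, if and only if $S_1,\ldots,S_k$ have the same joint spectrum on them.
\item The number of irreducible $H_k$-modules with central character $\chi$ is the number of $\cW_0$-orbits of irreducible components, dominant over $(z_1,\ldots,z_k)$, of the level set $\mathfrak m_\chi=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{injective} gives (b) and the injectivity in (a). For surjectivity, take $V$ and $V'$ as in Proposition \ref{resolution}. By Theorem \ref{generic}, $[V']$ is induced from a constant rational class $\pi$ of the type A subalgebra of $H'_{k-a}$. By \eqref{maximal}, that subalgebra is generated by $T_{a+1},\ldots,T_{k-1}$ and $W_{a+1}^{\pm1},\ldots,W_k^{\pm1}$, so it lies in $H_k$. Write $\overline\pi$ for $\pi$ with these generators taken in their usual order, so that $\ch\overline\pi=\overline{\ch\pi}$. Induction in stages gives
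\begin{equation}\label{transfer}
\cyc\big(\EE\otimes_{H_a\otimes H'_{k-a}}(V\boxtimes V')\big)
=\cyc\big(\Ind_{H_a\otimes A_{k-a}}^{H_k}(V\boxtimes\overline\pi)\big).
\end{equation}
The class on the right has letters in $\CC^\times$, so it is defined over $\CC$. Hence every branch lies in $\cyc(G(H_k)_\QQ)$. Since the sets $\Br(\chi)$ are disjoint, (a) follows.

The orbits in (c) are the maximal ideals of $Z(\EE)$ which contain $\mathfrak m_\chi$. These correspond to the simple $\EE$-modules killed by $\mathfrak m_\chi$. If $\Lambda\in\Br(\chi)$, then $N_\Lambda$ is such a module, by \eqref{central}. Conversely, such a module contains some $L\in\Irr(\chi)$, because $H_k/\mathfrak m_\chi H_k$ is finite dimensional. It is then a quotient of $\KK\otimes L$. So these orbits are exactly the elements of $\Br(\chi)$, and (c) follows from (a).
\end{proof}

\subsection{The canonical bijection}

\begin{thm}\label{bijection}
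Suppose that no letter of $\chi$ is $\pm1$. Then there is a unique bijection $L\mapsto\Lambda_L$ from $\Irr(\chi)$ to $\Br(\chi)$ such that $\Lambda_L$ occurs in $\cyc(L)$ for all $L$. The highest word of $\ch\Lambda_L$ is $g(L)$, and
\begin{equation}\label{triangular}
\cyc(L)=\Lambda_L+\sum_{g(L')<g(L)}m_{LL'}\Lambda_{L'},\qquad\hbox{with $m_{LL'}\in\ZZ_{\ge0}$.}
\end{equation}
In particular, $\cyc\colon\ZZ\Irr(\chi)\to\ZZ\Br(\chi)$ is an isomorphism.
\end{thm}

\begin{proof}
By \eqref{shuffle} and \eqref{chcyc}, the character of the cycle \eqref{transfer} is
$$\ch V\sh\Phi(\overline{\ch\pi})=\ch V\sh\Phi(\ch\pi)=\ch V\sh\ch V'.$$
Although $\pi$ is only a rational class, the right side is the character of an actual $A_k$-module. So by Propositions \ref{resolution} and \ref{highest}(a), the coefficient of a word $\gamma$ in the character of any branch is a nonnegative integer multiple of $\gamma!$.

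The coefficient of $g(L)$ in $\ch L=\ch(\cyc(L))$ is $g(L)!$. Hence exactly one branch $\Lambda_L$ of $\cyc(L)$ contains the word $g(L)$, and it has multiplicity one. The other branches of $\cyc(L)$ have smaller highest words. Since $g(L)$ determines $L$, the map $L\mapsto\Lambda_L$ is injective. By Theorem \ref{main}(a) it is bijective, and \eqref{triangular} follows. Finally, the only permutation supported on the nonzero entries of a unitriangular matrix is the identity. This gives uniqueness, and it shows that the bijection does not depend on the sequence $y_1,y_2,\ldots$.
\end{proof}

\subsection{Calibrated representations}

\begin{cor}\label{calibrated}
Let $L$ be one of the irreducible calibrated modules of \cite[Theorem 4.1]{DR2}, for instance one of the $TL_k$-modules classified there. Then $\cyc(L)$ is a single branch with multiplicity one. In particular, $S_1,\ldots,S_k$ are simultaneously diagonalizable on $\overline\KK\otimes L$, with simple joint spectrum.
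\end{cor}

\begin{proof}
The weight spaces of $L$ are one dimensional. Let $\Lambda$ occur in $\cyc(L)$. Then $\ch\Lambda$ is the sum of a nonempty set $\Gamma$ of weights of $L$. By Theorem \ref{main}, it is also the character of a class in $G(H_k)_\QQ$.

In the weight basis of \cite[Theorem 4.1]{DR2}, the matrices of $T_0,\ldots,T_{k-1}$ are symmetric. Suppose that $T_i$ has a nonzero entry between distinct weights $\gamma$ and $s_i\gamma$. These two weight spaces form an irreducible module for the subalgebra generated by $T_i$ and the $W_j^{\pm1}$. It is induced from either weight, so it is the only irreducible module of that subalgebra with either weight. Hence $\gamma$ and $s_i\gamma$ have equal coefficients in the character of every virtual $H_k$-module. It follows that the weight spaces in $\Gamma$ span a submodule of $L$. So $\Gamma$ contains all the weights, and $\cyc(L)=\Lambda$.
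\end{proof}

\subsection{The Hamiltonian}

Put $e_i=T_i-t_i^{\frac12}$. Up to scalars, these elements map to the diagram generators of $TL_k$. The Hamiltonian of the homogeneous chain is
$$\mathcal H=\alpha e_0+e_1+\cdots+e_{k-1}+\beta e_k.$$

\begin{cor}\label{Hamiltonian}
For each branch $\Lambda$ there is a monic polynomial $f_\Lambda\in\CC[\alpha,\beta][E]$, of degree the number of points of $\Lambda$, with the following property. If $\cyc(M)=\sum m_\Lambda\Lambda$, then
$$\det(E-\mathcal H|_M)=\prod_\Lambda f_\Lambda^{\,m_\Lambda}\qquad\hbox{for all $\alpha,\beta\in\CC$.}$$
\end{cor}

\begin{proof}
Set $z_1=\cdots=z_{k-1}=1$ and $z_k=x^{-1}$. Expanding \eqref{Sdef} at $x=1$ gives
$$S_k=1-\frac{2(x-1)}{\kappa}\,\mathcal H+O((x-1)^2),\qquad\hbox{with}\quad
\alpha=\frac{\kappa}{\kappa_0+\nu_0},\quad\beta=\frac{\kappa}{\kappa_k+\nu_k}.$$
So for each point $p$ of $\Lambda$, the quantity $\kappa(1-p_k)/(2(x-1))$ has a limit, which is an eigenvalue of $\mathcal H$. Let $f_\Lambda$ be the monic polynomial with these roots. The factorization then holds over $\FF$. By Theorem \ref{main}, a power of $f_\Lambda$ is a ratio of characteristic polynomials of $\mathcal H$, so $f_\Lambda\in\CC(\alpha,\beta)[E]$. By Gauss's lemma its coefficients are polynomials, and we may specialize $\alpha$ and $\beta$.
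\end{proof}

We do not assert that the polynomials $f_\Lambda$ are irreducible or distinct.

\begin{example}
An irreducible module can carry more than one branch. Let $k=5$ and $t=-1$. Let $M$ be the unique five dimensional irreducible module of the ordinary Temperley-Lieb algebra on five strands with loop weight $0$, and let $e_0$ and $e_5$ act by $0$. For $0<i<5$ we have $e_i^2=0$, so the antiautomorphism $e_i\mapsto-e_i$ inverts each $R_i(x)$, and hence each $S_j$. The dual of $M$ with respect to this antiautomorphism is isomorphic to $M$. So $\cyc(M)$ is invariant under $p\mapsto p^{-1}$. Since $\dim M$ is odd, some point of $\cyc(M)$ has all its coordinates equal to $\pm1$. As $S_j=1$ at $z=(1,\ldots,1)$, that point is $(1,\ldots,1)$. It is the branch of the one dimensional module on which every $e_i$ is zero. By Theorem \ref{injective}, $M$ carries another branch as well.
\end{example}

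\begin{remark}\textbf{The hypotheses.}
The condition $t\ne1$ is necessary. Let $t=1$ and $k\ge2$, and let $e_0$ and $e_k$ act by $0$. Then the trivial and sign representations of the symmetric group have the same spectrum.

Some condition on the couplings is also necessary. Sections 3 and 6 make sense for complex numbers $\nu_i=u_i-u_i^{-1}$. Take $k=1$, and suppose that $u_0u_k\ne\pm1$ and that the $H_1$-module induced from the weight $u_0u_k$ is irreducible. A one dimensional $H'_1$-module with the same central character induces an $\EE$-module of dimension one over $\KK$. So this central character has one irreducible $H_1$-module and two branches.
\end{remark}

\begin{thebibliography}{BDDMP}

\bibitem[BR]{BR} C.\ Bonnaf\'e and R.\ Rouquier, \emph{Cherednik algebras and Calogero-Moser cells}, arXiv:1708.09764.

\bibitem[BDDMP]{BDDMP} C.\ Bowman, Z.\ Daugherty, M.\ De Visscher, R.\ Muth and L.\ Poulain d'Andecy, \emph{The orientifold Temperley-Lieb algebra}, arXiv:2601.04012.

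\bibitem[CR]{CR} O.\ Chalykh and B.\ Ryan, \emph{DAHAs of type $C^\vee C_n$ and character varieties}, arXiv:2410.23456.

\bibitem[Ch]{Ch} I.\ Cherednik, \emph{Quantum Knizhnik-Zamolodchikov equations and affine root systems}, Comm.\ Math.\ Phys.\ \textbf{150} (1992) 109--136.

\bibitem[CH]{CH} D.\ Ciubotaru and X.\ He, \emph{Cocenters and representations of affine Hecke algebras}, J.\ Eur.\ Math.\ Soc.\ \textbf{19} (2017) 3143--3177, arXiv:1409.0902.

\bibitem[DR1]{DR1} Z.\ Daugherty and A.\ Ram, \emph{Two boundary Hecke algebras and the combinatorics of type C}, arXiv:1804.10296.

\bibitem[DR2]{DR2} Z.\ Daugherty and A.\ Ram, \emph{Calibrated representations of two boundary Temperley-Lieb algebras}, arXiv preprint, September 2020.

\bibitem[DJ]{DJ} R.\ Dipper and G.\ James, \emph{Representations of Hecke algebras of type $B_n$}, J.\ Algebra \textbf{146} (1992) 454--481.

\bibitem[EK]{EK} N.\ Enomoto and M.\ Kashiwara, \emph{Symmetric crystals and affine Hecke algebras of type B}, Proc.\ Japan Acad.\ Ser.\ A \textbf{82} (2006) 131--136.

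\bibitem[FLTZ]{FLTZ} B.\ Fang, C.-C.M.\ Liu, D.\ Treumann and E.\ Zaslow, \emph{A categorification of Morelli's theorem}, Invent.\ Math.\ \textbf{186} (2011) 79--114.

\bibitem[GN]{GN} J.\ de Gier and A.\ Nichols, \emph{The two-boundary Temperley-Lieb algebra}, J.\ Algebra \textbf{321} (2009) 1132--1167.

\bibitem[GV]{GV} I.\ Grojnowski and M.\ Vazirani, \emph{Strong multiplicity one theorems for affine Hecke algebras of type A}, Transform.\ Groups \textbf{6} (2001) 143--155.

\bibitem[HN]{HN} X.\ He and S.\ Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos.\ Math.\ \textbf{150} (2014) 1903--1927.

\bibitem[Kat]{Kat} S.\ Kato, \emph{An exotic Deligne-Langlands correspondence for symplectic groups}, Duke Math.\ J.\ \textbf{148} (2009) 305--371.

\bibitem[LL]{LL} A.\ Leroux-Lapierre, \emph{Category $\mathcal O$ and asymptotic characters}, arXiv:2507.16215.

\bibitem[Mo]{Mo} J.A.\ Moody, \emph{Brauer induction for $G_0$ of certain infinite groups}, J.\ Algebra \textbf{122} (1989) 1--14.

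\bibitem[Sa]{Sa} S.\ Sahi, \emph{Nonsymmetric Koornwinder polynomials and duality}, Ann.\ of Math.\ \textbf{150} (1999) 267--282.

\bibitem[SS]{SS} P.\ Schneider and U.\ Stuhler, \emph{Representation theory and sheaves on the Bruhat-Tits building}, Publ.\ Math.\ IH\'ES \textbf{85} (1997) 97--191.

\bibitem[Sk]{Sk} E.K.\ Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J.\ Phys.\ A \textbf{21} (1988) 2375--2389.

\bibitem[SV]{SV} J.\ Stokman and B.\ Vlaar, \emph{Koornwinder polynomials and the XXZ spin chain}, J.\ Approx.\ Theory \textbf{197} (2015) 69--100, arXiv:1310.5545.

\bibitem[VV]{VV} M.\ Varagnolo and E.\ Vasserot, \emph{Canonical bases and affine Hecke algebras of type B}, Invent.\ Math.\ \textbf{185} (2011) 593--693.

\end{thebibliography}
\end{document}
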